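\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}

\title[$\tau$-approximable points on self-similar sets]{A short proof of the dimension formula for $\tau$-approximable points on self-similar sets in $\R^d$}
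\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^d$ be a strongly irreducible self-similar set with the open
set condition, and let $W_d(\tau)$ be the set of $\tau$-approximable points.
He and Liao showed that, for $\tau>1/d$ close to $1/d$, the set
$K\cap W_d(\tau)$ has Hausdorff dimension
\[
s(\tau)=\hdim K+\frac{d+1}{1+\tau}-d
\]
and infinite $s(\tau)$-dimensional Hausdorff measure. We give a short proof
of both assertions. Apart from classical facts, its only input is the
effective equidistribution theorem of B\'enard, He and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge1$ and equip $\R^d$ with the supremum norm $|\cdot|$.
The set of \emph{$\tau$-approximable} points is
\[
W_d(\tau):=\left\{\bx\in\R^d:|q\bx-\bp|<q^{-\tau}
\text{ for infinitely many }(\bp,q)\in\Z^d\times\N\right\}.
\]
By Dirichlet's theorem it is all of $\R^d$ when $\tau\le1/d$. For larger
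$\tau$ it is Lebesgue null, and its Hausdorff dimension is $(d+1)/(1+\tau)$
by the work of Jarn\'ik \cite{Jarnik} and Besicovitch \cite{Besicovitch}.

The study of $W_d(\tau)$ inside a fractal set began with a question of
Mahler \cite{Mahler} about the middle-third Cantor set $K_{1/3}$. The
behaviour of typical points is now understood. Kleinbock, Lindenstrauss and
Weiss \cite{KLW} showed that $W_d(\tau)$ is null for every friendly measure
when $\tau>1/d$. After work of Simmons and Weiss \cite{SW} and of Khalil and
Luethi \cite{KL}, among others, B\'enard, He and Zhang \cite{BHZ1,BHZ}
extended Khintchine's theorem to all irreducible self-similar measures. They
deduced it from an effective equidistribution theorem in the space of
lattices.

Less is known about dimension. Following a lower bound of Levesley, Salp and
Velani \cite{LSV}, Bugeaud and Durand \cite{BD} conjectured that
\[
\hdim(K_{1/3}\cap W_1(\tau))
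=\max\left\{\hdim K_{1/3}+\frac2{1+\tau}-1,\ \frac{\hdim K_{1/3}}{1+\tau}\right\}
\]
for all $\tau>1$. For $\tau$ near $1$, Yu \cite{Yu} proved the analogous
formula for sufficiently thick missing-digit sets. In the same regime, Chen
\cite{Chen} used effective equidistribution to obtain the expected upper
bound, and a weaker lower bound, for self-similar subsets of the line with
the open set condition. He and Liao \cite{HL1} extended such bounds to
$\R^d$. In a second paper they closed the gap between them.

\begin{theorem}[He and Liao {\cite[Theorem 1.1]{HL2}}]\label{t:main}
Let $K\subset\R^d$ be the attractor of a finite strongly irreducible system of
contracting similarities with the open set condition. Assume that $K$ is not
a single point, and put $\delta:=\hdim K$. There is $\varepsilon_K>0$ such
that, whenever $1/d<\tau<1/d+\varepsilon_K$, the number
\[
s=s(\tau):=\delta+\frac{d+1}{1+\tau}-d
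\]
satisfies
\[
\cH^{s}(K\cap W_d(\tau))=\infty
\qquad\text{and}\qquad
\hdim(K\cap W_d(\tau))=s.
\]
\end{theorem}

Taking $K=K_{1/3}$ gives the Bugeaud--Durand conjecture for $\tau$ near $1$.
The purpose of this paper is to give a simpler proof of
Theorem~\ref{t:main}.

\subsection{New ingredients}

Like \cite{Chen,HL1,HL2}, we start from effective equidistribution
(Theorem~\ref{t:BHZ}). We also keep the central idea of \cite{HL2}, which is
to apply it on small branches of $K$ after discarding the branches whose
lattice lies far out in the cusp. The rest of the argument changes in two
ways.

First, we use only some of the rational points. We keep $\bp/q$ only if it
comes from the last basis vector of a lattice close to $\Z^{d+1}$. On average
this costs a constant factor. In return, the discreteness of
$\SL_{d+1}(\Z)$ forces the retained points with $q\asymp Q$ to be
$\gg Q^{-1-1/d}$ apart, just as all fractions are when $d=1$. This replaces
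the simplex lemma and the decay of the measure near hyperplanes. It also
makes the test function a bump function in a single chart, a standard device
in homogeneous dynamics (compare \cite{KM}). Hence the two-sided smoothing in
the cusp that \cite{HL2} adapts from \cite{KL} is not needed.

Second, we construct no Frostman measure and invoke no mass transference
principle. Given a cover that is too small, we find an approximable point
outside it by choosing nested cylinders (Lemma~\ref{l:criterion}). This needs
only a lower count at one scale, and an upper bound below that scale which
follows from separation. It also allows us to discard a fixed small
proportion of the branches, so that the lattices of the others stay in a
compact set. One estimate (Lemma~\ref{l:cusp}), a direct consequence of
equidistribution, controls the discarded branches without a separate
recurrence theorem. The same estimate gives the upper bound on the
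dimension, which \cite{HL2} quotes from \cite{HL1}.

\subsection{Notation}

The diameter of a set $E$ is denoted by $|E|$. The constants implied by
$\ll$, $\gg$, $\asymp$ and $\mathrm O(\cdot)$ may depend on the system of
similarities and on $\tau$. Any further dependence is shown by a subscript.

\subsection{Organization of the paper}

Section~\ref{s:prelim} sets up the coding of $K$ and proves a criterion for
infinite Hausdorff measure. Section~\ref{s:equi} states the equidistribution
theorem and bounds the mass of the branches in the cusp.
Section~\ref{s:count} verifies the two hypotheses of the criterion, and
Section~\ref{s:proof} concludes.

\section{Preliminaries}\label{s:prelim}

\subsection{Self-similar sets}

The material of this subsection goes back to Hutchinson \cite{Hutchinson}.
Let $\Lambda$ be a finite set, and let
\[
\phi_i(\bx)=\rho_iO_i\bx+\bb_i\qquad(i\in\Lambda),
\]
with $0<\rho_i<1$, $O_i$ orthogonal and $\bb_i\in\R^d$. The attractor $K$ is
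the non-empty compact set with $K=\bigcup_i\phi_i(K)$. The \emph{open set
condition} asks for a non-empty bounded open set $U$ whose images $\phi_i(U)$
are pairwise disjoint subsets of $U$. \emph{Strong irreducibility} means that
the maps $\phi_i$ preserve no non-empty finite union of proper affine
subspaces. From now on the hypotheses of Theorem~\ref{t:main} are in force.
Then $0<\delta\le d$ and $\sum_i\rho_i^\delta=1$.

For a finite word $\omega=(i_1,\dots,i_k)$ over $\Lambda$, possibly empty, put
\[
\phi_\omega:=\phi_{i_1}\circ\dots\circ\phi_{i_k},\qquad
\phi_\omega(\bx)=\rho_\omega O_\omega\bx+\bb_\omega,\qquad
K_\omega:=\phi_\omega(K).
\]
We call $K_\omega$ a \emph{branch}. In the compact space
$\Sigma:=\Lambda^\N$, the \emph{cylinder} $[\omega]$ consists of the
sequences that begin with $\omega$. Cylinders are compact and open, and they
form a countable base of the topology. The coding map $\pi:\Sigma\to K$ is
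continuous and maps $[\omega]$ onto $K_\omega$. For $E\subset\R^d$ we write
$\widehat E:=\pi^{-1}(E)$.

Let $\nu$ be the product measure on $\Sigma$ with
$\nu([\omega])=\rho_\omega^\delta$, and let $\mu:=\pi_*\nu$. Then
$\mu=\sum_i\rho_i^\delta(\phi_i)_*\mu$, and for Borel sets $E$,
\begin{equation}\label{eq:branch}
\nu([\omega]\cap\widehat E)=\rho_\omega^\delta\,\mu(\phi_\omega^{-1}E).
\end{equation}

For $0<r<1$, let $\cS(r)$ be the set of words $\omega$ with
$\rho_\omega\le r$ whose proper prefixes all have ratio greater than $r$.
These words satisfy $\rho_\omega\asymp r$. Their cylinders, which we call
\emph{$r$-cylinders}, partition $\Sigma$. Every cylinder $[\omega]$ with
$\rho_\omega>r$ is a union of $r$-cylinders.

If $D\subset\R^d$ is a Borel set with $|D|\le r<1$, then
\begin{equation}\label{eq:osc}
\#\{\omega\in\cS(r):K_\omega\cap D\ne\emptyset\}\ll1,
\qquad\text{and hence}\qquad\mu(D)\ll r^\delta.
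\end{equation}
Indeed, $K\subset\overline U$, so for these words the sets $\phi_\omega(U)$
lie in a single ball of radius $\mathrm O(r)$. They are disjoint, and each
has volume $\gg r^d$.

\subsection{Hausdorff measure of limsup sets}

Recall that $\cH^s(E)=\lim_{\eta\to0}\cH^s_\eta(E)$, where $\cH^s_\eta(E)$ is
the infimum of $\sum_j|D_j|^s$ over countable covers of $E$ by balls with
$0<|D_j|\le\eta$.

The next lemma takes the place of the mass transference principle of
\cite{He}. It is in the spirit of Falconer's sets with large intersection
\cite{Falconer} and of the criteria of Persson and Reeve \cite{PR} and
Eriksson-Bique \cite{EB}.

\begin{lemma}\label{l:criterion}
Let $0<s<\delta$. Let $E_n\subset\R^d$ be open sets, and let $m_n,r_n$ be
positive numbers with $r_n\to0$. Assume the following.
\begin{enumerate}[\upshape(i)]
\item There is $C>0$ such that, for all large $n$ and all words with
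$\rho_\omega\le r_n$,
\[
\nu([\omega]\cap\widehat E_n)\le Cm_n\rho_\omega^s.
\]
\item For every $v>0$ there is $c_v>0$ such that, for all large $n$ and every
union $A$ of $r_n$-cylinders with $\nu(A)\ge v$,
\[
\nu(A\cap\widehat E_n)\ge c_vm_n.
\]
\end{enumerate}
Then $\cH^s(K\cap\limsup_nE_n)=\infty$.
\end{lemma}

\begin{proof}
Let $\cC$ be a family of words with $\sum_{\omega\in\cC}\rho_\omega^s<\infty$
such that the open set $V:=\bigcup_{\omega\in\cC}[\omega]$ contains
$\limsup_n\widehat E_n$. We claim that $\nu(V)=1$.

Let $J$ be a cylinder with $v:=\nu(J\setminus V)>0$. Remove from $J$ the
cylinders $[\omega]$ with $\omega\in\cC$ and $\rho_\omega>r_n$. For large
$n$, what remains is a union of $r_n$-cylinders of measure at least $v$.
Apply (ii) to this set and (i) to the other words of $\cC$. This gives
\[
\nu\bigl((J\cap\widehat E_n)\setminus V\bigr)
\ge m_n\Bigl(c_v-C\sum_{\omega\in\cC,\ \rho_\omega\le r_n}\rho_\omega^s\Bigr).
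\]
The sum is the tail of a convergent series, so the right side is positive for
all large $n$. The open set $J\cap\widehat E_n$ is a countable union of
cylinders. Hence it contains a cylinder $J'$ with $\nu(J'\setminus V)>0$.

If $\nu(V)<1$, we can start from $J_0=\Sigma$ and repeat this step. We obtain
integers $n_1<n_2<\cdots$ and cylinders
$J_k\subset J_{k-1}\cap\widehat E_{n_k}$ with $\nu(J_k\setminus V)>0$. The
sets $J_k\setminus V$ are compact, non-empty and nested, so they share a
point. That point lies in $\limsup_n\widehat E_n$ but not in $V$. This
contradiction proves the claim.

Now let $\{D_j\}$ be a cover of $K\cap\limsup_nE_n$ by balls with
$0<|D_j|\le\eta<1$ and $\sum_j|D_j|^s<\infty$. For each $j$, put into $\cC$
the words $\omega\in\cS(|D_j|)$ for which $K_\omega$ meets $D_j$. By
\eqref{eq:osc} each $j$ contributes $\mathrm O(1)$ words, so the claim applies
to $\cC$. Therefore
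\[
1\le\sum_{\omega\in\cC}\rho_\omega^\delta\ll\sum_j|D_j|^\delta
\le\eta^{\delta-s}\sum_j|D_j|^s.
\]
Thus $\cH^s_\eta(K\cap\limsup_nE_n)\gg\eta^{s-\delta}$, and we let
$\eta\to0$.
\end{proof}

\section{Effective equidistribution on branches}\label{s:equi}

Let $G=\SL_{d+1}(\R)$ and $\Gamma=\SL_{d+1}(\Z)$. We identify $X=G/\Gamma$
with the space of lattices of covolume one in $\R^{d+1}$, with base point
$\Delta_0=\Z^{d+1}$. Matrices of determinant $\pm1$ act on $X$ and preserve
its Haar probability measure $m_X$.

Let $\lambda(\Delta)$ be the least supremum norm of a non-zero vector of
$\Delta$. We use two classical facts. By Mahler's criterion, the set
$\{\lambda\ge R\}$ is compact for each $R>0$. By Siegel's theorem
\cite{Siegel}, the mean number of non-zero lattice points in a cube is the
volume of the cube, so
\begin{equation}\label{eq:Siegel}
m_X\{\lambda<R\}\le(2R)^{d+1}.
\end{equation}

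For $t>0$ and $\bx\in\R^d$, put
\[
a(t):=\begin{pmatrix}t^{1/(d+1)}I_d&0\\0&t^{-d/(d+1)}\end{pmatrix},\quad
u(\bx):=\begin{pmatrix}I_d&\bx\\0&1\end{pmatrix},\quad
\Delta(t,\bx):=a(t)u(\bx)\Delta_0.
\]
Note that $a(t)u(\bx)=u(t\bx)a(t)$. As in Dani's correspondence \cite{Dani},
the link with approximation is that $\Delta(t,\bx)$ consists of the vectors
\begin{equation}\label{eq:vectors}
\bigl(t^{1/(d+1)}(q\bx-\bp),\ t^{-d/(d+1)}q\bigr),
\qquad(\bp,q)\in\Z^d\times\Z.
\end{equation}

Let $\ell:=\lceil d(d+1)/4\rceil$. For $f\in C^\infty(X)$, let $\|f\|_\ell$
be the sum of the supremum norms of the derivatives of $f$ of order at most
$\ell$ along a fixed basis of the Lie algebra of $G$. Let $\inj(\Delta)$ be
the injectivity radius of $X$ at $\Delta$, for a fixed right-invariant
Riemannian metric on $G$. All we need about $\inj$ is that it is bounded away
from zero on compact sets.

The following theorem holds for any self-similar measure whose maps have no
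common invariant proper affine subspace, and so it applies to $\mu$.

\begin{theorem}[B\'enard, He and Zhang {\cite[Theorem 1.2]{BHZ}}]\label{t:BHZ}
There is $\kappa>0$, depending only on $\mu$, such that
\[
\int f(a(t)u(\bx)\Delta)\,d\mu(\bx)
=\int_Xf\,dm_X+\mathrm O\bigl(\inj(\Delta)^{-1}\|f\|_\ell\,t^{-\kappa}\bigr)
\]
for all $t>1$, $\Delta\in X$ and $f\in C^\infty(X)$ with $\|f\|_\ell<\infty$.
\end{theorem}

We pass to branches in the usual way (see \cite{BHZ,HL2}). For a word
$\omega$, put
\[
k_\omega:=\diag(O_\omega,1),\qquad
\Delta_\omega:=k_\omega^{-1}a(\rho_\omega^{-1})u(\bb_\omega)\Delta_0.
\]
The matrix $k_\omega$ commutes with $a(t)$ and conjugates $u(\bx)$ to
$u(O_\omega\bx)$. Hence
\begin{equation}\label{eq:renorm}
k_\omega a(t\rho_\omega)u(\bx)\Delta_\omega
=a(t)u(\rho_\omega O_\omega\bx+\bb_\omega)\Delta_0
=\Delta(t,\phi_\omega(\bx)).
\end{equation}
If $\omega\in\cS(r)$ and $\bx\in K$, then $k_\omega a(\rho_\omega/r)u(\bx)$
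and its inverse are uniformly bounded. Taking $t=1/r$ in \eqref{eq:renorm}
therefore gives
\begin{equation}\label{eq:height}
\lambda(\Delta(1/r,\by))\asymp\lambda(\Delta_\omega)
\qquad(\omega\in\cS(r),\ \by\in K_\omega).
\end{equation}

\begin{lemma}\label{l:cusp}
For $0<r<1$ and $R>0$,
\[
\sum_{\omega\in\cS(r),\ \lambda(\Delta_\omega)<R}\rho_\omega^\delta
\ll R^{d+1}+r^\kappa.
\]
\end{lemma}

\begin{proof}
Fix a smooth compactly supported probability density $\varphi$ on $G$, with
respect to Haar measure. For a constant $C>0$, put
\[
f(\Delta):=\int_G\varphi(g)\,\mathbf 1_{\{\lambda<CR\}}(g\Delta)\,dg.
\]
By \eqref{eq:height} we can fix $C$, independently of $r$ and $R$, so that
$f(\Delta(1/r,\by))=1$ whenever $\by\in K_\omega$ and $\omega$ occurs in the
sum. The cylinders $[\omega]$ are disjoint, so the sum is at most
$\int f(\Delta(1/r,\by))\,d\mu(\by)$. Derivatives of $f$ fall on $\varphi$,
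so $\|f\|_\ell\ll1$. By \eqref{eq:Siegel} and the invariance of $m_X$, we
have $\int f\,dm_X\ll R^{d+1}$. Now apply Theorem~\ref{t:BHZ} with
$\Delta=\Delta_0$ and $t=1/r$.
\end{proof}

\section{Separated rational points and counting on good branches}
\label{s:count}

We first fix the range of $\tau$. Put
\[
N:=2+\frac{d+\ell}\kappa,\qquad\varepsilon_K:=\frac\delta{dN}.
\]
Let $1/d<\tau<1/d+\varepsilon_K$ and $s=s(\tau)$. Then
\begin{equation}\label{eq:gamma}
0<\gamma:=\delta-s=\frac{d\tau-1}{1+\tau}<\frac\delta N.
\end{equation}
In particular $0<s<\delta$ and $\gamma<\kappa$. To a large number $Q$ we
attach the parameters
\[
t:=Q^{1+1/d},\qquad\sigma:=Q^{1/d-\tau},\qquad r:=\sigma^{1-N}/t.
\]
Our rational points will be $\gg1/t$ apart, their neighborhoods will have
radius $\sigma/t=Q^{-1-\tau}$, and we shall count them on branches of size
$r$. By \eqref{eq:gamma},
\begin{equation}\label{eq:scales}
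(\sigma/t)^\gamma=\sigma^d,\qquad
r^\gamma=\sigma^{d-N\gamma}\le\sigma^{d-\delta}.
\end{equation}
As $Q\to\infty$ we have $\sigma\to0$. Since $N\gamma<d$, also $r\to0$.

\subsection{Separated rational points}

If $g\in G$ has lower right entry $w(g)>0$, write its last column as
$w(g)\,(\bz(g),1)$ with $\bz(g)\in\R^d$. Then
\begin{equation}\label{eq:slope}
\bz(u(\by)g)=\bz(g)+\by.
\end{equation}
Since $\Gamma$ is discrete, there are $c>0$ and an open neighborhood
$\Omega_0$ of the identity in $G$ such that, for $g,g'\in\Omega_0$ and
$|\by|\le c$,
\begin{equation}\label{eq:discrete}
u(\by)g\Delta_0=g'\Delta_0\quad\Longrightarrow\quad u(\by)g=g'.
\end{equation}
Put $\Omega:=\{g\in\Omega_0:1/2<w(g)<1\}$. For $t_0>1$ close to $1$, this
open set contains $g_0:=a(t_0)$, and $\bz(g_0)=0$. Define the open sets
\[
Y_\sigma:=\{g\Delta_0:g\in\Omega,\ |\bz(g)|<\sigma\},\qquad
E_Q:=\{\bx\in\R^d:\Delta(t,\bx)\in Y_\sigma\}.
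\]

\begin{lemma}\label{l:separation}
Let $\bx\in E_Q$.
\begin{enumerate}[\upshape(a)]
\item There is $(\bp,q)\in\Z^d\times\N$ with $Q/2<q<Q$ and
$|q\bx-\bp|<q^{-\tau}$.
\item If $\bx'\in E_Q$ and $|\bx'-\bx|\le c/t$, then $|\bx'-\bx|<2\sigma/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta(t,\bx)=g\Delta_0$ with $g\in\Omega$ and $|\bz(g)|<\sigma$. The
last column of $g$ has the form \eqref{eq:vectors}, so $w(g)=q/Q$ and
$\bz(g)=t(\bx-\bp/q)$. Hence $Q/2<q<Q$ and
$|\bx-\bp/q|<Q^{-1-\tau}<q^{-1-\tau}$. This is (a).

For (b), choose $g'$ for $\bx'$ in the same way and put $\by:=t(\bx'-\bx)$.
Then $\Delta(t,\bx')=u(\by)\Delta(t,\bx)$, so $g'=u(\by)g$ by
\eqref{eq:discrete}. Now \eqref{eq:slope} gives
$|\by|=|\bz(g')-\bz(g)|<2\sigma$.
\end{proof}

Separation alone yields the first hypothesis of Lemma~\ref{l:criterion}.

\begin{proposition}\label{p:small}
For all large $Q$ and every word with $\rho_\omega\le r$,
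\[
\nu([\omega]\cap\widehat E_Q)\ll\sigma^d\rho_\omega^s.
\]
\end{proposition}

\begin{proof}
Since $|K_\omega|\ll\rho_\omega$, there is a constant $c_1>0$ such that
$\rho_\omega\le c_1/t$ implies $|K_\omega|\le c/t$. For such a word,
Lemma~\ref{l:separation}(b) gives $|K_\omega\cap E_Q|\le2\sigma/t$. By
\eqref{eq:osc},
\begin{equation}\label{eq:one ball}
\nu([\omega]\cap\widehat E_Q)\le\mu(K_\omega\cap E_Q)\ll(\sigma/t)^\delta.
\end{equation}
The left side is also at most $\rho_\omega^\delta$. Using $\delta=\gamma+s$
and \eqref{eq:scales}, we get
\[
\nu([\omega]\cap\widehat E_Q)\ll\min\{\sigma/t,\rho_\omega\}^\delta
\le(\sigma/t)^\gamma\rho_\omega^s=\sigma^d\rho_\omega^s.
\]

Suppose instead that $c_1/t<\rho_\omega\le r$. Then $[\omega]$ is a union of
$(c_1/t)$-cylinders. Each has measure $\asymp t^{-\delta}$, so there are
$\mathrm O((t\rho_\omega)^\delta)$ of them. Summing \eqref{eq:one ball} over
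them and using \eqref{eq:scales}, we get
\[
\nu([\omega]\cap\widehat E_Q)\ll\sigma^\delta\rho_\omega^\delta
\le\sigma^\delta r^\gamma\rho_\omega^s\le\sigma^d\rho_\omega^s.\qedhere
\]
\end{proof}

\subsection{Counting on good branches}

The second hypothesis comes from equidistribution.

\begin{proposition}\label{p:large}
Let $v>0$, and let $Q$ be sufficiently large in terms of $v$. Every union $A$
of $r$-cylinders with $\nu(A)\ge v$ satisfies
\[
\nu(A\cap\widehat E_Q)\gg v\sigma^d.
\]
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(\Omega)$ and $\theta\in C_c^\infty((-1,1)^d)$ with
values in $[0,1]$, such that $\chi=1$ near $g_0$ and $\theta=1$ near $0$. By
\eqref{eq:discrete} with $\by=0$, the map $g\mapsto g\Delta_0$ is injective
on $\Omega$. So we may define a smooth function on $X$ by
\[
f(g\Delta_0):=\chi(g)\,\theta(\bz(g)/\sigma)\quad(g\in\Omega),
\qquad f:=0\ \text{ outside }\Omega\Delta_0.
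\]
It satisfies
\begin{equation}\label{eq:bump}
0\le f\le\mathbf 1_{Y_\sigma},\qquad\|f\|_\ell\ll\sigma^{-\ell},\qquad
\int_Xf\,dm_X\gg\sigma^d.
\end{equation}
The second bound is the chain rule. For the third, $\bz$ is a submersion by
\eqref{eq:slope}, so its $d$ components can be completed to a chart around
$g_0$. In this chart $m_X$ has a smooth positive density, and $f=1$ on a box
with $d$ sides of length $\asymp\sigma$ and the others of length $\asymp1$.

By Lemma~\ref{l:cusp} we can fix $R=R(v)>0$ so that, for all large $Q$, the
$r$-cylinders $[\omega]$ with $\lambda(\Delta_\omega)<R$ have total measure at
most $v/2$. Call the other $r$-cylinders \emph{good}.

Let $[\omega]$ be good. Then $\inj(\Delta_\omega)^{-1}\ll_v1$ by Mahler's
criterion, and $t\rho_\omega\asymp\sigma^{1-N}$ is large. Since $k_\omega$ is
orthogonal, the function $f(k_\omega\,\cdot)$ has the same integral as $f$,
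and its norm is $\ll\|f\|_\ell$. By \eqref{eq:renorm}, \eqref{eq:bump} and
Theorem~\ref{t:BHZ},
\begin{align*}
\mu(\phi_\omega^{-1}E_Q)
&\ge\int f\bigl(k_\omega a(t\rho_\omega)u(\bx)\Delta_\omega\bigr)\,d\mu(\bx)\\
&=\int_Xf\,dm_X+\mathrm O_v\bigl(\sigma^{(N-1)\kappa-\ell}\bigr).
\end{align*}
Here $(N-1)\kappa-\ell=d+\kappa$, so the right side is $\gg\sigma^d$ once $Q$
is large in terms of $v$. By \eqref{eq:branch},
$\nu([\omega]\cap\widehat E_Q)\gg\sigma^d\nu([\omega])$. It remains to sum
over the good cylinders in $A$, which have total measure at least $v/2$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We keep $\varepsilon_K$, $\tau$, $s$ and $\gamma$ as in
Section~\ref{s:count}.

\begin{proof}[Proof of the measure statement]
Apply Lemma~\ref{l:criterion} to the sets $E_Q$ with $Q=2^n$, taking for
$m_n$ and $r_n$ the corresponding values of $\sigma^d$ and $r$. Its
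hypotheses are Propositions~\ref{p:small} and~\ref{p:large}. By
Lemma~\ref{l:separation}(a), $\limsup_nE_{2^n}\subset W_d(\tau)$. Hence
$\cH^s(K\cap W_d(\tau))=\infty$.
\end{proof}

\begin{proof}[Proof of the dimension statement]
The lower bound follows from the measure statement. For the upper bound we
use the natural cover, as in \cite{Chen,HL1}. Put $T_n:=2^{n(1+\tau)}$, and
let $\bx\in K\cap W_d(\tau)$. For infinitely many $n$ there is $(\bp,q)$ with
$2^n\le q<2^{n+1}$ and $|q\bx-\bp|<2^{-n\tau}$. For such $n$,
\eqref{eq:vectors} shows that
\[
\lambda(\Delta(T_n,\bx))<2\cdot2^{n(1-d\tau)/(d+1)}=2T_n^{-\gamma/(d+1)}.
\]
By \eqref{eq:height}, $\bx$ then lies in $K_\omega$ for some $\omega$ in
\[
\cB_n:=\bigl\{\omega\in\cS(1/T_n):
\lambda(\Delta_\omega)<CT_n^{-\gamma/(d+1)}\bigr\},
\]
where $C$ is a constant. Lemma~\ref{l:cusp} and the inequality
$\gamma<\kappa$ give
\[
\#\cB_n\ll T_n^\delta\,(T_n^{-\gamma}+T_n^{-\kappa})\ll T_n^s.
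\]
Hence, for every $s'>s$,
\[
\sum_{n\ge1}\sum_{\omega\in\cB_n}|K_\omega|^{s'}
\ll_{s'}\sum_{n\ge1}T_n^{s-s'}<\infty.
\]
The branches in any tail of this series cover $K\cap W_d(\tau)$, so
$\cH^{s'}(K\cap W_d(\tau))=0$. Therefore $\hdim(K\cap W_d(\tau))\le s$.
\end{proof}

\end{document}
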